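\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\A}{{\mathbb A}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\by}{{\mathbf y}}
\newcommand{\Fr}{{\rm Fr}}
\newcommand{\Tr}{{\rm Tr}}

\title[Frobenius traces of Drinfeld modules]{The Lang--Trotter problem for one and two Drinfeld modules over large finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the number of primes of degree $n$ at which a Drinfeld module over $\F_q(\theta)$ has a prescribed Frobenius trace. For every semistable module of rank $r$ with a prime of stable rank $r-1$, we prove an upper bound with the Lang--Trotter exponent $1-1/r+\varepsilon$ once $q$ exceeds a fixed power of $n$ and of the height. The same exponent holds for the primes at which the trace agrees with that of a second Drinfeld module of smaller height.

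In rank two and odd degree we go further as $q\to\infty$. For every module satisfying an explicit squarefreeness condition, we prove the predicted asymptotic formula for the number of primes whose trace generates a given nonzero ideal prime to an explicit conductor. For almost all such modules we show that the number of supersingular primes has the predicted order of magnitude. No average over Drinfeld modules is taken.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Once a Galois representation is known to have large image, one wants to know \emph{how often its Frobenius elements take a prescribed value}. For an elliptic curve over $\mathbb Q$ without complex multiplication, Serre's open image theorem \cite{Se} implies that each trace of Frobenius occurs with density zero. Lang and Trotter \cite{LT} used that theorem to predict the actual frequency: about $x^{1/2}/\log x$ of the primes up to $x$, barring a congruence obstruction. Their conjecture is open.

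For Drinfeld modules of generic characteristic, the adelic open image theorem is due to Pink and R\"utsche \cite{PR}. Duan and Fang \cite{DF} recently established its counterpart for a product of two modules. This paper concerns the next question: \emph{do the traces of one Drinfeld module, or of two, follow the Lang--Trotter model?}

Let $A=\F_q[t]$ and $F=\F_q(\theta)$, and identify $A$ with $\F_q[\theta]$ when speaking of primes. Let $\phi$ be a Drinfeld $A$-module over $F$ of rank $r\geq2$, given by
\[
 \phi_t=\theta+g_1\tau+\cdots+g_r\tau^r,\qquad g_i\in\F_q[\theta].
\]
Its \emph{height} is $h=h(\phi)=\max(1,\deg g_1,\dots,\deg g_r)$. For a prime $\fp\nmid g_r$, let $a_\fp(\phi)\in A$ be the trace of Frobenius at $\fp$ on the Tate modules of $\phi$. All our counts run over such primes. For $a\in A$ put
\[
 \pi_\phi(n,a)=\#\{\fp\mid \deg\fp=n,\ a_\fp(\phi)=a\}.
\]
There are about $q^n/n$ primes of degree $n$, and their traces have degree at most $n/r$. The expected size of $\pi_\phi(n,a)$ is therefore
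\begin{equation}\label{heur}
 q^{\,n-\lfloor n/r\rfloor-1}/n .
\end{equation}
Zywina \cite[\S1.5]{Zy} conjectured the corresponding upper bound, with exponent $1-1/r$, and proved the following.

\begin{thm}\cite[\S1.5]{Zy}
If ${\rm End}_{\overline F}(\phi)=A$, then $\pi_\phi(n,a)\ll_{\phi,a}q^{(1-1/r^2)n}$.
\end{thm}

\subsection{Statement of the main theorems}
Our first result applies to all modules satisfying the following condition.
\begin{itemize}
\item[(S)] $\gcd(g_1,\dots,g_r)=1$, and some prime divides $g_r$ but not $g_{r-1}$.
\end{itemize}
Thus $\phi$ has stable reduction at every prime, of rank $r-1$ at one of them at least. In rank two, these are the semistable modules having a bad prime.

Let $n\geq r$. Put $\kappa=\lfloor n/r\rfloor$ if $\gcd(n,r)=1$. Otherwise, let $\kappa$ be the largest integer $\leq n/r$ that is prime to $n$. We have $\kappa\geq n/2-2$ when $r=2$, and $\kappa\geq n/r-O(\log^2n)$ in general, by Iwaniec's bound \cite{Iw} for gaps between integers prime to $n$. Finally, set
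\[
 B=(16n^2h)^{n+3}.
\]
Implied constants without a subscript are absolute.

\begin{thm}\label{thmupper}
Suppose that $\phi$ satisfies {\rm(S)} and that $n\geq r$.
\begin{itemize}
\item[(1)] For every $a\in A$, we have $\pi_\phi(n,a)\leq Bq^{\,n-\kappa-1}/n$.
\item[(2)] If $\phi'$ is a second Drinfeld module as above, of any rank $\geq 2$ and any reduction type, with $h(\phi')<h(\phi)$, then
\[
 \#\{\fp\mid\deg\fp=n,\ a_\fp(\phi)A=a_\fp(\phi')A\}\leq 2Bq^{\,n-\kappa}/n .
\]
\end{itemize}
\end{thm}

When $\gcd(n,r)=1$, the power of $q$ in (1) is exactly the one in \eqref{heur}, and
\[
 \pi_\phi(n,a)\leq q^{(1-1/r+\varepsilon)n}\qquad\text{whenever}\quad q\geq(16n^2h)^{3/\varepsilon}.
\]

Now let $r=2$ and write $\phi_t=\theta+g\tau+\Delta\tau^2$. We impose a stronger condition.
\begin{itemize}
\item[(T)] $g\Delta$ is squarefree and $\deg g=\deg\Delta=h\geq3$.
\end{itemize}

\begin{thm}\label{thmasymp}
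Suppose that $\phi$ satisfies {\rm(T)}. There is an explicit nonzero $e_\phi\in A$, of degree at most $4h^2$, with the following property. For every odd $n\geq3$ and every nonzero $a\in A$ prime to $e_\phi$ with $\deg a<n/2$,
\[
 \#\{\fp\mid\deg\fp=n,\ a_\fp(\phi)A=aA\}=\frac{q^{(n+1)/2}}{n}\bigl(1+O(Bq^{-1/2})\bigr).
\]
\end{thm}

The main term agrees with \eqref{heur}, summed over the $q-1$ generators of $aA$. The zero ideal corresponds to the supersingular primes. To treat it, let $U\subset\A^3$ be the set of points $(x_i)_{i\in\Z/3}$ with distinct coordinates, none of them a zero of $g$. Let $C_\phi\subset U$ be defined by
\[
 \sum_i\Delta(x_{i+1})g(x_{i+2})=0,\qquad
 \sum_ix_i\Delta(x_{i+1})g(x_{i+2})=g(x_0)g(x_1)g(x_2).
\]

\begin{thm}\label{thmss}
Suppose that $\phi$ satisfies {\rm(T)} and that $C_\phi$ is geometrically irreducible. Then for every odd $n\geq5$ there is an integer $\nu$ with $1\leq\nu\leq B$ such that
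\[
 \pi_\phi(n,0)=\frac{q^{(n-1)/2}}{n}\bigl(\nu+O(Bq^{-1/2})\bigr).
\]
For $h\geq5$, the hypotheses hold for all but a proportion $O_h(1/q)$ of the pairs $(g,\Delta)$ of degree at most $h$.
\end{thm}

\begin{rem}
These results do not settle the conjecture for fixed $q$ and $n\to\infty$. Theorem~\ref{thmupper} is useful when $q$ exceeds a power of $nh$, and Theorems~\ref{thmasymp} and~\ref{thmss} when $q$ is large compared with $B^2$. We do not separate the generators of $aA$ in Theorem~\ref{thmasymp}, and we do not prove that $\nu=1$ in Theorem~\ref{thmss}.
\end{rem}

The primes we count are twisted rational points of a variety $V\subset\A^n$ cut out by about $n/r$ equations. The main difficulty is that these equations are far from generic: they depend on a bounded number of parameters, and they degenerate along large subvarieties of $(\PP^1)^n$. We do not determine the dimension of $V$. We use instead that its twisted points lie on irreducible subvarieties which are invariant, up to Frobenius, under the cyclic shift. On such a subvariety, any arithmetic progression of coordinates of the right length, with difference prime to $n$, is a transcendence basis. We may thus choose a basis whose complement is evenly spread around the cycle. Specializing suitable basis coordinates to a bad prime of $\phi$ then splits the trace into linear factors, each involving one remaining variable. None of these factors can vanish, which gives the upper bounds. Removing the factors one at a time gives the irreducibility statement behind the asymptotic formula.

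\subsection{Connections with related work}

\subsubsection{The Lang--Trotter problem for Drinfeld modules}
Before \cite{Zy}, David \cite{Da2} obtained the exponent $1-1/(2r^2+4r)$. In rank two, Cojocaru and David \cite{CD} obtained $4/5$, and $3/4$ for $a=0$. These bounds rest on the Chebotarev theorem and, unlike ours, apply to every fixed $q$. Brown \cite{Br} adapted Elkies's method to produce infinitely many supersingular primes for certain modules of rank two, far fewer than the conjecture predicts. Poonen \cite{Po} found modules with none at all, so Theorem~\ref{thmss} needs some hypothesis. Asymptotic formulas on average over families of modules are due to David \cite{Da1} and Castillo \cite{Ca}. For two modules, Chen \cite{Ch} studies when agreement of Frobenius data forces an isogeny. Theorem~\ref{thmupper}(2) is a quantitative form of the independence studied there and in \cite{DF}, although its proof uses no information on Galois images.

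\subsubsection{Arithmetic over large finite fields}
Counting primes as fixed points of Frobenius composed with a cycle, and controlling the error by Katz's bound for Betti numbers, is a known method; see for example Sawin \cite{Sa}. Lemma~\ref{lemprog} is a nonlinear version of the fact that consecutive coordinates of a cyclic code form an information set.

\subsection{Structure of this paper}
Section~\ref{secarith} writes the Frobenius trace as the trace of a matrix product and studies its degeneration. Section~\ref{seccyclic} reduces point counts to shift-invariant subvarieties. Sections~\ref{secnonzero} and~\ref{secss} construct the relevant components in rank two, for nonzero and zero trace respectively. Section~\ref{secproof} proves the main theorems.

Throughout, $k=\overline{\F}_q$, varieties are identified with their $k$-points, and $k[t]_{\leq m}$ is the space of polynomials of degree at most $m$. The coordinates of $\A^n$ are indexed by $\Z/n$. We write $\Fr$ for the $q$-th power map and $\sigma$ for the shift $(\sigma x)_i=x_{i+1}$.

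\section{Frobenius traces of Drinfeld modules}\label{secarith}
In this section we recall a formula for $a_\fp(\phi)$ and show how it factors at a bad prime. The key result is Proposition~\ref{propfree}.

\subsection{The trace formula}
Put $w_0=g_r$, put $w_l=-g_{r-l}$ for $1\leq l<r$, and put $w_r(x)=t-x$. Let $\Phi(x)$ be the $r\times r$ matrix with first row $(w_1(x),\dots,w_r(x))$, with $w_0(x)$ in the positions $(i+1,i)$, and with zeros elsewhere. Define
\[
 T(x_0,\dots,x_{n-1})=\Tr\bigl(\Phi(x_0)\cdots\Phi(x_{n-1})\bigr),\qquad
 K(x_1,\dots,x_L)=\bigl(\Phi(x_1)\cdots\Phi(x_L)\bigr)_{11},
\]
with $K(\emptyset)=1$. The polynomial $T$ is invariant under $\sigma$. In each of its terms, a factor $w_r$ is followed cyclically by $r-1$ factors $w_0$, so $\deg_tT\leq n/r$. Expanding along the first row gives
\begin{equation}\label{eqrec}
 K(x_1,\dots,x_L)=\sum_{l=1}^{\min(r,L)}w_l(x_1)\,w_0(x_2)\cdots w_0(x_l)\,K(x_{l+1},\dots,x_L).
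\end{equation}

The fixed points of $\sigma\Fr$ on $\A^n$ are the points with $x_i=x_{i+1}^q$. They correspond bijectively to the elements $x_0\in\F_{q^n}$.

\begin{lem}\label{lemtrace}
Let $x$ be fixed by $\sigma\Fr$, and suppose that $x_0$ is a root of a prime $\fp\nmid g_r$ of degree $n$. Then $T(x)=a_\fp(\phi)\prod_iw_0(x_i)$.
\end{lem}

\begin{proof}
The motive $\F_{q^n}\{\tau\}$ of the reduction of $\phi$ is free over $\F_{q^n}[t]$ with basis $1,\tau,\dots,\tau^{r-1}$, where $t$ acts through right multiplication by $\phi_t$. An endomorphism has the same characteristic polynomial on the motive as on the Tate module \cite[Proposition~3.6.7]{Pa}. So $a_\fp(\phi)$ is the trace of right multiplication by $\tau^n$.

For $i\leq1$, let $\Psi_i$ be the column $(\tau^{r-i},\dots,\tau^{1-i})$. For $i\leq0$, expanding $\tau^{-i}\phi_t$ gives $w_0(x_i)\Psi_i=\Phi(x_i)\Psi_{i+1}$. Since $\tau^n$ carries the basis $\Psi_1$ to $\Psi_{1-n}$, the formula follows.
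\end{proof}

\subsection{Factorization at a bad prime}
We regard each $w_l$ as a section of $\mathcal O(h)$ on $\PP^1$, so that its value at $\infty$ is its coefficient of $x^h$. The coefficients of $T$ and $K$ then become sections of $\mathcal O(h,\dots,h)$.

If $w_0(x_i)=0$, then only the first row of $\Phi(x_i)$ can be nonzero. Hence
\begin{equation}\label{eqcut}
\begin{aligned}
 K(x_1,\dots,x_L)&=K(x_1,\dots,x_{i-1})\,K(x_i,\dots,x_L),\\
 T(x_0,\dots,x_{n-1})&=K(x_i,\dots,x_{i+n-1}).
\end{aligned}
\end{equation}
Call a nonempty set $J\subset\Z/n$ \emph{separated} if $j+l\notin J$ for all $j\in J$ and $1\leq l<r$.

\begin{prop}\label{propfree}
Suppose that $\phi$ satisfies {\rm(S)}, and let $J$ be separated. There is a point $y\in(\PP^1)^{J^c}$ such that $w_0$ vanishes at some coordinate of $y$, and $T(x)\neq0$ for every $x\in(\PP^1)^n$ lying over $y$.
\end{prop}

\begin{proof}
Choose $b\in k$ with $w_0(b)=0$ and $w_1(b)\neq0$. Write $K_j(z)=K(z,\dots,z)$, with $j$ arguments, so that $K_j(b)=w_1(b)^j\neq0$. By \eqref{eqrec},
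\[
 K(x,\underbrace{z,\dots,z}_{r-2})=\sum_{l=1}^{r-1}w_l(x)\,w_0(z)^{l-1}K_{r-1-l}(z).
\]
The polynomials $w_0^{l-1}K_{r-1-l}$ vanish to distinct orders at $b$, so they are linearly independent. By (S) and the definition of $h$, the sections $w_0,\dots,w_{r-1}$ have no common zero on $\PP^1$. We may therefore fix $z\in k$ with $w_0(z)\neq0$ such that the displayed sum is nonzero for each of the finitely many zeros $x\in\PP^1$ of $w_0$.

Put $\Lambda(x)=K(b,x,z,\dots,z)$, with $r$ arguments in all. Its coefficient of $t$ is $w_0(x)w_0(z)^{r-2}$. If $w_0(x)=0$, then $\Lambda(x)=w_1(b)K(x,z,\dots,z)$ by \eqref{eqcut}. Thus $\Lambda(x)\neq0$ for every $x\in\PP^1$.

Now set $y_i=z$ for $i=j+1,\dots,j+r-2$ with $j\in J$, and $y_i=b$ for all other $i\notin J$. Since $J$ is separated, $y_{j-1}=y_{j+r-1}=b$ for every $j\in J$. Over $y$, formula \eqref{eqcut} gives
\[
 T(x)=w_1(b)^{n-r|J|}\prod_{j\in J}\Lambda(x_j)\neq0.\qedhere
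\]
\end{proof}

\section{Cyclic subvarieties}\label{seccyclic}
In this section we show that only certain very symmetric subvarieties contribute to a count of fixed points of $\sigma\Fr$, and we find transcendence bases for them.

\begin{defn}
An irreducible locally closed subset $Z\subset\A^n$ is \emph{cyclic} if $\sigma\Fr^j(Z)=Z$ for some $j\geq1$. We say that $Z$ \emph{dominates} a set $I$ of indices if the $x_i$ with $i\in I$ are algebraically independent on $Z$.
\end{defn}

\subsection{Counting fixed points}
Let $\beta(V)$ be the sum of the compactly supported $\ell$-adic Betti numbers of $V$, for a prime $\ell\nmid q$. If $V\subset\A^N$ is defined by $s$ equations of degree at most $d$, then Katz \cite[Corollary of Theorem~1]{Ka} proved that
\begin{equation}\label{eqkatz}
 \beta(V)\leq6\cdot2^s(sd+3)^{N+1}.
\end{equation}

\begin{prop}\label{propcount}
Let $V\subset\A^n$ be locally closed, defined over $\F_q$ and stable under $\sigma$. Suppose that every cyclic closed subset of $V$ has dimension at most $\delta$. Let $\nu$ be the number of irreducible closed subsets of $V$ of dimension $\delta$ that are stable under $\sigma\Fr$. Then
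\[
 \nu\leq\beta(V),\qquad \#V^{\sigma\Fr}\leq\beta(V)q^\delta,\qquad
 \bigl|\#V^{\sigma\Fr}-\nu q^\delta\bigr|\leq\beta(V)q^{\delta-1/2}.
\]
\end{prop}

\begin{proof}
Let $\mathcal F$ be the smallest collection that contains the irreducible components of $V$, and the components of the intersection of any two of its members. It is finite, by descending induction on dimension, and it is permuted by $\sigma$ and $\Fr$. Every irreducible closed $Y\subset V$ lies in a unique smallest member of $\mathcal F$. If $Y$ is stable under $\sigma\Fr^j$, then so is this member.

It follows that every fixed point of $\sigma\Fr^j$ lies on a $\sigma\Fr^j$-stable member, and that every cyclic closed subset of dimension $\delta$ is a member. Let $\nu_j$ be the number of $\sigma\Fr^j$-stable members of dimension $\delta$. It is periodic in $j$, and $\nu_1=\nu$. After a linear change of coordinates, $\sigma\Fr^j$ becomes the $q^j$-th power map. The Lang--Weil estimate \cite{LW} therefore gives
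\[
 N_j:=\#V^{\sigma\Fr^j}=\nu_jq^{j\delta}+O_V\bigl(q^{j(\delta-1/2)}\bigr).
\]

On the other hand, $N_j$ is the alternating sum of the traces of $\sigma\Fr^j$ on $H^*_c(V,\overline{\mathbb Q}_\ell)$, by the trace formula (see \cite[\S3]{DL}). Identify $\overline{\mathbb Q}_\ell$ with $\mathbb C$. Since $\sigma$ has finite order and commutes with $\Fr$, we get $N_j=\sum_\gamma c_\gamma\gamma^j$, with distinct nonzero $\gamma$ and $\sum|c_\gamma|\leq\beta(V)$.

The sequence $\nu_jq^{j\delta}$ is a linear combination of powers of numbers of modulus $q^\delta$. A linear combination of distinct powers $\gamma^j$ which is $O(R^j)$ involves only those $\gamma$ with $|\gamma|\leq R$. Hence $c_\gamma=0$ for $|\gamma|>q^\delta$, and
\[
 \nu_jq^{j\delta}=\sum_{|\gamma|>q^{\delta-1/2}}c_\gamma\gamma^j .
\]
Taking $j=1$ gives all three inequalities.
\end{proof}

\subsection{Independent coordinates}
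\begin{lem}\label{lemprog}
Let $Z$ be cyclic of dimension $d$, and let $s$ be prime to $n$. Then $Z$ dominates $\{i,i+s,\dots,i+(d-1)s\}$ for every $i$.
\end{lem}

\begin{proof}
The dimension of the projection of $Z$ to $\A^I$ is unchanged by $\Fr$. It is therefore unchanged when $I$ is translated. We may assume $d<n$. Let $e\geq0$ be minimal such that $x_{es}$ is algebraic over $k(x_0,x_s,\dots,x_{(e-1)s})$ on $Z$. By translation, each $x_{js}$ is algebraic over the preceding $e$ terms of the progression. The progression exhausts $\Z/n$, so $e=d$.
\end{proof}

\begin{cor}\label{corsep}
There is a separated set $J$ with $\kappa$ elements such that every cyclic $Z$ of dimension at least $n-\kappa$ dominates $J^c$.
\end{cor}

\begin{proof}
We take $J=\{0,s,\dots,(\kappa-1)s\}$ with $s$ prime to $n$. Its complement is a progression with the same difference, so Lemma~\ref{lemprog} applies. If $\gcd(n,r)=1$, take $s=r$. Otherwise take $s\equiv\kappa^{-1}\pmod n$. Then $j\in J$ if and only if $\kappa j\bmod n$ lies in $[0,\kappa-1]$. For such $j$ and $1\leq l<r$, the residue of $\kappa(j+l)$ lies in $[\kappa,r\kappa-1]\subset[\kappa,n-1]$. So $J$ is separated in both cases.
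\end{proof}

\section{Nonzero traces in rank two}\label{secnonzero}
In this section $\phi$ satisfies (T). Our goal is Theorem~\ref{thmirred}, which singles out one component of the locus where $T$ is proportional to a given polynomial. We first solve the same problem for $K$, by induction on the length.

Write $u=-g$ and $w=\Delta$, so that
\[
 \Phi(x)=\begin{pmatrix}u(x)&t-x\\ w(x)&0\end{pmatrix}.
\]
The letters $b,b',b''$ always denote zeros of $w$. We regard $K(x_1,\dots,x_L)$ as a polynomial in $t$ of formal degree $\lfloor L/2\rfloor$. A nonzero polynomial of formal degree $d$ has a divisor of degree $d$ on $\PP^1$. We write $P[\alpha]$ for the value of $P$ at $t=\alpha$, where $P[\infty]$ means the coefficient of $t^d$.

\subsection{The conductor}
We have $K(b)=u(b)\neq0$, and
\[
 K(b,x)=u(b)u(x)+(t-b)w(x)\neq0\qquad\text{for all }x\in\PP^1 .
\]
Put $p_{b,\alpha}(x)=K(b,x)[\alpha]$; in particular $p_{b,\infty}=w$. Let $\Sigma\subset k$ consist of the zeros of $w$, together with those $\alpha\in k$ for which some $p_{b,\alpha}$ has fewer than $h$ distinct roots in $k$ or vanishes at $\alpha$.

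The map $f=u/w$ has degree $h$, and it is separable because its poles are simple. The roots of $p_{b,\alpha}$ are the finite points of the fiber of $f$ over $(b-\alpha)/u(b)$. There are $h$ of them unless this value is $f(\infty)$ or one of the at most $2h-2$ branch points. Also, $p_{b,\alpha}(\alpha)$ is a polynomial of degree $h+1$ in $\alpha$. Hence $|\Sigma|\leq h+3h^2$. The set $\Sigma$ is Galois stable, and we define
\[
 e_\phi=\prod_{\alpha\in\Sigma}(t-\alpha)\in A .
\]

For $\alpha\in\PP^1\setminus\Sigma$, let $\Xi(b,\alpha)$ be the set of zeros of $p_{b,\alpha}$ on $\PP^1$. Every $\xi\in\Xi(b,\alpha)$ is finite and simple, and satisfies $\xi\neq\alpha$ and $u(\xi)\neq0$.

\subsection{Splitting off a linear factor}
Let $D$ be an effective divisor of degree $m$ on $\PP^1\setminus\Sigma$. Define
\[
 W(b,D)=\{x\in\A^{2m}\mid K(b,x_1,\dots,x_{2m})\text{ is nonzero with divisor }D\}.
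\]
This is a fiber of a morphism from an open subset of $\A^{2m}$ to $\PP^m$. Call a point of it \emph{regular} if $K$ and its partial derivatives in the $x_i$ span $k[t]_{\leq m}$ there. The morphism is smooth at such a point. So a regular point lies on a unique component, which has dimension $m$.

By \eqref{eqcut}, for $m\geq1$ we have
\begin{equation}\label{eqslice}
 W(b,D)\cap\{x_2=b'\}=\coprod_{\alpha\leq D}\ \coprod_{\xi\in\Xi(b,\alpha)}\{(\xi,b')\}\times W(b',D-\alpha).
\end{equation}
Likewise, $W(b,D)$ contains $W(b,D-\alpha)\times\{(b',\xi)\}$ for $\alpha\leq D$ and $\xi\in\Xi(b',\alpha)$.

\begin{lem}\label{lemreg}
Consider a point $(\xi,b',\by)$ or $(\by,b',\xi)$ of $W(b,D)$ of one of these two forms, with $\by$ regular. Suppose either that $\alpha$ has multiplicity one in $D$, or that no coordinate of $\by$ is $\alpha$ or a zero of $w$. Then the point is regular.
\end{lem}

\begin{proof}
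Let $N=\Phi(y_1)\cdots\Phi(y_{2m-2})$. Let $K^+$ be the $(1,2)$ entry of $\Phi(b)N$, with formal degree $m$. Matrix multiplication gives
\begin{align*}
 K(b,x_1,x_2,\by)&=K(b,x_1)K(x_2,\by)+u(b)(t-x_1)w(x_2)K(\by),\\
 K(b,\by,x_{2m-1},x_{2m})&=K(b,\by)K(x_{2m-1},x_{2m})+K^+w(x_{2m-1})u(x_{2m}).
\end{align*}
In both cases, $K$ and its derivatives in $\by$ span the hyperplane of polynomials vanishing at $\alpha$. We need one more derivative that does not vanish at $\alpha$. If $\alpha$ has multiplicity one in $D$, the derivative in the coordinate equal to $\xi$ will do, because $\xi$ is a simple zero.

Otherwise we differentiate in the coordinate equal to $b'$. Since $w'(b')\neq0$, it suffices to show that $K(\by)[\alpha]\neq0$ in the first case and $K^+[\alpha]\neq0$ in the second. For $\alpha=\infty$ these values are $\prod_{i\text{ even}}w(y_i)$ and $\prod_{i\text{ odd}}w(y_i)$, which are nonzero. For finite $\alpha$, the matrix $N$ is invertible at $t=\alpha$. In the first case,
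\[
 0=K(b',\by)[\alpha]=u(b')N_{11}[\alpha]+(\alpha-b')N_{21}[\alpha].
\]
As $\alpha\neq b'$ and the first column is nonzero, $K(\by)[\alpha]=N_{11}[\alpha]\neq0$. In the second case, the row $(u(b),\alpha-b)N[\alpha]=(0,K^+[\alpha])$ is nonzero.
\end{proof}

\begin{lem}\label{lembase}
For $\alpha\in\PP^1\setminus\Sigma$, the curve $W(b,\alpha)$ is irreducible.
\end{lem}

\begin{proof}
Put $\lambda(x)=\alpha-x$ if $\alpha$ is finite, and $\lambda=1$ otherwise. Then $W(b,\alpha)$ is a nonempty open subset of the curve
\[
 p_{b,\alpha}(x_1)u(x_2)+u(b)\lambda(x_1)w(x_2)=0 .
\]
This polynomial has no factor in one variable, since $\gcd(p_{b,\alpha},\lambda)=\gcd(u,w)=1$. The equation reads $\rho(x_1)=f(x_2)$, where $\rho=-u(b)\lambda/p_{b,\alpha}$ is separable of degree $h$. The zeros of $\rho$ have multiplicities $(h-1,1)$ if $\alpha$ is finite, and $(h)$ otherwise.

At a zero of $u$, the function $f$ is a uniformizer. Over the completion of $k(x_2)$ at that place, the irreducible factors of our polynomial therefore have degrees $(h-1,1)$ or $(h)$ in $x_1$. If it were reducible over $k(x_2)$, it would have a root $\psi\in k(x_2)$. Then $f=\rho\circ\psi$, so $f$ would have a zero of multiplicity at least $h-1\geq2$. This contradicts (T).
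\end{proof}

\begin{prop}\label{proppath}
For all $b$ and $D$ there is an irreducible component $Z(b,D)$ of $W(b,D)$ with the following properties.
\begin{itemize}
\item[(1)] It contains a regular point, and so has dimension $m$.
\item[(2)] For all $\alpha\leq D$ and all $b'$, it contains the left and right pieces
\begin{align*}
 &\{(\xi,b')\}\times Z(b',D-\alpha),&&\xi\in\Xi(b,\alpha),\\
 &Z(b,D-\alpha)\times\{(b',\xi)\},&&\xi\in\Xi(b',\alpha).
\end{align*}
\item[(3)] It dominates $\{2,4,\dots,2m\}$ and $\{1,3,\dots,2m-1\}$.
\item[(4)] It is the only irreducible closed subset of $W(b,D)$ that dominates $\{2,4,\dots,2m\}$.
\end{itemize}
\end{prop}

\begin{proof}
We use induction on $m$. For $m=0$ the set $W(b,D)$ is one regular point, so let $m\geq1$. We say that the pieces in (2) have \emph{type} $\alpha$. By (3) for $m-1$, no coordinate is constant on $Z(b',D-\alpha)$. By Lemma~\ref{lemreg}, a general point of each piece is then regular. So each piece lies in a unique component.

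To obtain (1) and (2) we show that these components coincide. For $m=1$ this is Lemma~\ref{lembase}. Steps (i) and (ii) treat $m\geq2$.

\underline{Step (i)}. \emph{If $\alpha+\alpha'\leq D$, then a left piece of type $\alpha$ and a right piece of type $\alpha'$ lie in the same component.}

Call these pieces $L=\{(\xi,b')\}\times Z(b',D-\alpha)$ and $R=Z(b,D-\alpha')\times\{(b'',\xi')\}$. Take a general $\by\in Z(b',D-\alpha-\alpha')$. By (2) for $m-1$, the point
\[
 P=(\xi,b',\by,b'',\xi')
\]
lies on both. By Lemma~\ref{lemreg}, $(\by,b'',\xi')$ is a regular point of $W(b',D-\alpha)$. So by \eqref{eqslice}, the set $W(b,D)\cap\{x_2=b'\}$ coincides with $L$ near $P$. The component containing $R$ has dimension $m$, so it meets $\{x_2=b'\}$ in dimension at least $m-1$ at $P$. It therefore contains $L$.

Thus all left pieces of type $\alpha$ lie in one component $Z_\alpha$, and every right piece lies in some $Z_\alpha$. Suppose that $m\geq3$ and that $\alpha\neq\alpha'$ occur in $D$. Choose $\alpha''\leq D-\alpha-\alpha'$. A right piece of type $\alpha''$ lies in both $Z_\alpha$ and $Z_{\alpha'}$, so $Z_\alpha=Z_{\alpha'}$. One case remains.

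\underline{Step (ii)}. \emph{If $D=\alpha+\alpha'$ with $\alpha\neq\alpha'$, then $Z_\alpha=Z_{\alpha'}$.}

It suffices to find an irreducible subset of $W(b,D)$ containing a regular point of each. All four points used below are regular, by two applications of Lemma~\ref{lemreg} with multiplicity one. Fix $\xi\in\Xi(b,\alpha)$.

Suppose first that $\alpha'=\infty$. The curve $\{b\}\times W(b,\alpha)\times\{b\}$ lies in $W(b,D)$. It contains $(b,b,\xi,b)$, which is on a left piece of type $\infty$. It also contains $(b,\xi,b,b)$, which is on a right piece of type $\infty$, and hence on $Z_\alpha$.

Now suppose that $\alpha$ and $\alpha'$ are finite, and fix $\xi'\in\Xi(b,\alpha')$. Let $\Gamma\subset\A^2\times\PP^1$ be the closed set on which
\[
 K(b,x_1,x_2,x_3)=K(b,x_1,x_2)\,u(x_3)+(t-x_2)K(b,x_1)\,w(x_3)
\]
vanishes at both $\alpha$ and $\alpha'$. The map $(u:w)$ is surjective onto $\PP^1$. So the image of $\Gamma$ in $\A^2$ is the zero set of the determinant
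\[
 H=K(b,x_1,x_2)[\alpha]\,(\alpha'-x_2)\,p_{b,\alpha'}(x_1)-K(b,x_1,x_2)[\alpha']\,(\alpha-x_2)\,p_{b,\alpha}(x_1).
\]
We have $\deg_{x_2}H\leq h+1$. Up to nonzero constants,
\[
 H(\xi,x_2)=w(x_2)(\alpha'-x_2),\qquad H(\xi',x_2)=w(x_2)(\alpha-x_2).
\]
Consider the irreducible factors of $H$ that involve $x_2$. Their degrees in $x_2$ add up to $h+1$, and these degrees do not drop at $\xi$ or $\xi'$. At most one factor fails to vanish at a point $(\xi,b')$, and such a factor has degree one. The same holds for $\xi'$. As $h+1>2$, some factor $H_0$ vanishes at points $(\xi,b')$ and $(\xi',b'')$.

By properness, some irreducible closed $\Gamma_0\subset\Gamma$ maps onto $\{H_0=0\}$. By \eqref{eqcut}, it contains points $(\xi,b',\eta')$ and $(\xi',b'',\eta)$ with $\eta'\in\Xi(b',\alpha')$ and $\eta\in\Xi(b'',\alpha)$. Take the open part of $\Gamma_0$ where $x_3\neq\infty$ and $K\neq0$, and append $x_4=b$. The result is an irreducible subset of $W(b,D)$. It contains $(\xi,b',\eta',b)\in Z_\alpha$ and $(\xi',b'',\eta,b)\in Z_{\alpha'}$, as required.

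This defines $Z(b,D)$ and proves (1) and (2).

\underline{Step (iii)}. \emph{Proof of {\rm(3)}.}

Project $Z(b,D)$ to the even coordinates. The closure of the image is irreducible. By (2) and induction, it contains the $h$ distinct hyperplanes $x_2=b'$, so it is all of $\A^m$. For the odd coordinates, use the right pieces in the same way.

\underline{Step (iv)}. \emph{Proof of {\rm(4)}.}

Let $Y\subset W(b,D)$ be irreducible and closed, and suppose that it dominates the even indices. Its closure in $(\PP^1)^{2m}$ surjects onto $(\PP^1)^m$. So this closure has an irreducible closed subset $Y_1$ mapping onto $\{b\}\times(\PP^1)^{m-1}$. On $Y_1$, the polynomial $K$ is either zero or has divisor $D$.

Take a point of $Y_1$ whose even coordinates all equal $b$. There
\[
 K=u(b)\prod_{i=1}^mK(b,x_{2i-1})\neq0 .
\]
Hence each odd coordinate lies in some $\Xi(b,\alpha)$, and in particular is finite. This point therefore belongs to $W(b,D)$, so $Y_1\cap Y$ is open and dense in $Y_1$. By \eqref{eqslice} and (4) for $m-1$, the set $Y_1\cap Y$ is a left piece. Thus $Y$ contains a regular point of $Z(b,D)$. So $Y\subset Z(b,D)$, and equality holds because $\dim Y\geq m$.
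\end{proof}

\subsection{Closing the cycle}
\begin{thm}\label{thmirred}
Let $n=2m+1\geq3$, and let $a\in A$ be nonzero, prime to $e_\phi$ and of degree at most $m$. Then $V=\{x\in\A^n\mid T(x)\in k^\times a\}$ has exactly one cyclic closed subset of dimension at least $m+1$. This subset has dimension $m+1$ and is stable under $\sigma\Fr$.
\end{thm}

\begin{proof}
Let $D$ be the divisor of $a$ in formal degree $m$, and fix $b$. By \eqref{eqcut},
\[
 V\cap\{x_0=b\}=\{b\}\times W(b,D).
\]
At a regular point of this set, the map to $\A^1\times\PP^m$ given by $x_0$ and $T$ is smooth. So $\{b\}\times Z(b,D)$ lies in a unique component $Z$ of $V$. This component has dimension $m+1$, and $x_0$ is not constant on it. By Proposition~\ref{proppath}(3), $Z$ dominates both $I=\{0,2,\dots,2m\}$ and $I+1=\{1,3,\dots,2m-1,0\}$.

Let $Y\subset V$ be any irreducible closed subset dominating $I$. As in Step (iv), its closure has an irreducible closed subset mapping onto $\{b\}\times(\PP^1)^m$. That subset meets $V$, at a point where $x_i=b$ for all $i\in I$. By Proposition~\ref{proppath}(4), $Y$ then contains $\{b\}\times Z(b,D)$. Hence $Y=Z$.

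This applies to $\sigma(Z)$ and to $\Fr(Z)$. By Lemma~\ref{lemprog} with $s=2$, it also applies to every cyclic closed subset of dimension at least $m+1$.
\end{proof}

\section{The supersingular locus}\label{secss}
We keep the assumptions and the notation $u,w$ of Section~\ref{secnonzero}. For $n=2m+1$, let $V_n=\{T=0\}\subset\A^n$. In this section a point of $V_n$ is \emph{regular} if the partial derivatives of $T$ span $k[t]_{\leq m}$ there. Such a point lies on a unique component, which has dimension $m$.

The letters $z,z',z''$ denote zeros of $u$. These are the points of $V_1$, and they are regular. We build components of $V_n$ from the identity
\[
 \Phi(z)^2=w(z)(t-z)\cdot{\rm Id}.
\]

\begin{lem}\label{leminsert}
Let $\by\in V_{n-2}$ be regular, with no coordinate equal to $z$ or to a zero of $w$. Then $(z,z,\by)$ is a regular point of $V_n$.
\end{lem}

\begin{proof}
We have $T(z,z,\by)=w(z)(t-z)T(\by)$, so the derivatives in $\by$ span the multiples of $t-z$. Let $N$ be the product of the $\Phi(y_i)$ at $t=z$. It is invertible and has trace zero. At $t=z$, the derivatives of $T$ in the first two coordinates are
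\[
 -w(z)N_{11}\qquad\text{and}\qquad w(z)\bigl(u'(z)N_{12}-N_{22}\bigr).
\]
If both vanished, the first row of $N$ would be zero.
\end{proof}

In particular, $(z,z,z')$ is a regular point of $V_3$ when $z\neq z'$. For $n=3$ we have
\begin{equation}\label{eqT3}
 T=u(x_0)u(x_1)u(x_2)+\sum_i(t-x_i)\,w(x_{i+1})\,u(x_{i+2}),
\end{equation}
so $C_\phi=V_3\cap U$.

\begin{lem}\label{lemmeet}
For $z\neq z'$, the component of $V_3$ through $(z,z,z')$ meets $U$.
\end{lem}

\begin{proof}
At this point, $\partial T/\partial x_0$ and $\partial T/\partial x_2$ are nonzero multiples of $t-z$, and $\partial T/\partial x_1$ is a nonzero multiple of $t-z'$. So a nonzero tangent vector has $dx_1=0$ and $dx_0,dx_2\neq0$. Hence $x_0$ and $x_2$ are not constant on the component, and the coordinates are generically distinct. If $x_1$ were constant, \eqref{eqT3} at $t=z$ would give $(z-x_0)u(x_2)=0$ on the component, which is impossible.
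\end{proof}

\begin{prop}\label{propss}
If $C_\phi$ is geometrically irreducible, then for every odd $n\geq3$ the variety $V_n$ has a component $Z_n$ of dimension $(n-1)/2$ that is stable under $\sigma$ and $\Fr$.
\end{prop}

\begin{proof}
We construct $Z_n$ inductively, with the further properties that it has a regular point, that no coordinate is constant on it, and that for $n\geq5$ it contains $\{(z,z)\}\times Z_{n-2}$ for every $z$. Let $Z_3$ be the closure of $C_\phi$. By Lemma~\ref{lemmeet} it contains all points $(z,z,z')$ with $z\neq z'$, so it has these properties.

Let $n\geq5$. By Lemma~\ref{leminsert}, the set $\sigma^{-i}(\{(z,z)\}\times Z_{n-2})$ lies in a unique component $Z(i,z)$. For $z\neq z'$, consider the point $(z,z,z',z',\by)$. Here $\by$ is a third zero $z''$ if $n=5$, and a general point of $Z_{n-4}$ if $n\geq7$. This point is regular, by two applications of Lemma~\ref{leminsert}. Since $Z_{n-2}$ is stable under $\sigma$, the point lies on both $Z(0,z)$ and $Z(2,z')$. Shifting, we obtain
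\[
 Z(i,z)=Z(i+2,z')\qquad\text{whenever }z\neq z'.
\]
As $u$ has at least three zeros and $n$ is odd, all the $Z(i,z)$ coincide. They are permuted by $\sigma$ and $\Fr$, so their common value $Z_n$ is stable under both. Each coordinate takes every value $z$ on $Z_n$, so none is constant.
\end{proof}

\begin{lem}\label{lemgeneric}
Let $h\geq5$. For all but $O_h(q^{2h+1})$ pairs $(g,\Delta)$ of degree at most $h$, condition {\rm(T)} holds and $C_\phi$ is geometrically irreducible.
\end{lem}

\begin{proof}
The two conditions define a constructible subset of $\A^{2h+2}_\Z$, by \cite[9.7.7]{EGA}. It suffices to show that this subset contains the generic point in each positive characteristic. So fix a squarefree $u$ of degree $h$ over an algebraically closed field, and let $w$ vary in $\A^{h+1}$. The generic $C_\phi$ is nonempty, by the proof of Lemma~\ref{lemmeet}.

Let $X\subset U\times U\times\A^{h+1}$ be the set of $(x,x',w)$ with $T(x)=T(x')=0$. It is defined by four equations, so each component has dimension at least $h+3$. For $x\in U$, the equation $T(x)=0$ is affine linear in the three values $w(x_i)$. Any one of them can be prescribed, and it determines the other two. Since $h\geq5$, the values of $w$ at six distinct points are independent.

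Over the pairs $(x,x')$ with six distinct coordinates, $X$ is therefore an affine bundle, irreducible of dimension $h+3$. The pairs sharing exactly $j\geq1$ coordinates form a set of dimension $6-j$. Over such a pair, one of the $6-j$ values of $w$ determines the others. So this part of $X$ has dimension at most $(6-j)+(h+1)-(5-j)=h+2$. Hence $X$ is irreducible.

The square of the generic $C_\phi$ is thus irreducible. So the Galois group is transitive on ordered pairs of its geometric components, and there is only one such component.
\end{proof}

\section{Proof of the main theorems}\label{secproof}
We apply Proposition~\ref{propcount} to three kinds of $\sigma$-stable sets:
\[
 \Bigl\{T=a\prod_iw_0(x_i)\Bigr\},\qquad \{T\in k^\times a\},\qquad \{T\neq0,\ T\in k^\times T'\}.
\]
Here $\deg a\leq n/r$, and $T'$ is the polynomial attached to $\phi'$. Introduce the factor of proportionality and its inverse as two extra variables where needed. Each set then becomes a closed subset, or a difference of two nested closed subsets, of an affine space of dimension at most $n+2$. These closed subsets are defined by at most $2n+2$ equations of degree at most $nh$. By \eqref{eqkatz} and excision,
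\[
 \beta(V)\leq12\cdot4^{n+1}(4n^2h)^{n+3}\leq B .
\]
By Lemma~\ref{lemtrace}, each prime to be counted gives $n$ fixed points of $\sigma\Fr$ on the corresponding set.

\begin{proof}[Proof of Theorem~\ref{thmupper}]
Let $J$ be as in Corollary~\ref{corsep}, and let $y$ be as in Proposition~\ref{propfree}.

(1) We may assume $\deg a\leq n/r$. Let $V=\{T=a\prod w_0(x_i)\}$, and suppose that $Z\subset V$ is cyclic of dimension at least $n-\kappa$. It dominates $J^c$, so its closure in $(\PP^1)^n$ contains a point over $y$. The equation of $V$ is multihomogeneous, so it holds at that point. But its right side vanishes there and its left side does not. Hence Proposition~\ref{propcount} applies with $\delta=n-\kappa-1$.

(2) Primes with $a_\fp(\phi)=0$ are covered by (1). For the others, take $V=\{T\neq0,\ T\in k^\times T'\}$. It suffices to show that every cyclic $Z\subset V$ has dimension at most $n-\kappa$. Suppose not.

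The points of $(\PP^1)^{J^c}$ over which $T$ never vanishes form an open set, by properness. This set contains $y$, so it meets the image of $Z$. Over a point of the intersection, $Z$ contains a curve. Let $\Gamma$ be its smooth projective model, and let $d>0$ be the sum of the degrees of the coordinates $x_j$ on $\Gamma$.

The coefficients of $T$ have no common zero on $\Gamma$. They define a map $\Gamma\to\PP(k[t]_{\leq n})$ under which $\mathcal O(1)$ pulls back to a line bundle of degree $h(\phi)d$. The coefficients of $T'$ define the same map, so this degree is at most $h(\phi')d$. This contradicts $h(\phi')<h(\phi)$.
\end{proof}

In the last two proofs $n$ is odd. A fixed point that does not come from a prime of degree $n$ prime to $\Delta$ has $x_0$ in a proper subfield of $\F_{q^n}$, or has $\Delta(x_0)=0$. There are at most $2q^{\lfloor n/3\rfloor}+h$ such points.

\begin{proof}[Proof of Theorem~\ref{thmasymp}]
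Let $V=\{T\in k^\times a\}$. By Theorem~\ref{thmirred}, Proposition~\ref{propcount} applies with $\delta=(n+1)/2$ and $\nu=1$. Hence
\[
 \#V^{\sigma\Fr}=q^{(n+1)/2}+O(Bq^{n/2}).
\]
The exceptional fixed points are absorbed by the error term. By Lemma~\ref{lemtrace}, the others correspond $n$-to-one to the primes with $a_\fp(\phi)\in k^\times a\cap A=\F_q^\times a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmss}]
Condition (T) implies (S). By the proof of Theorem~\ref{thmupper}(1), every cyclic subset of $V_n$ has dimension at most $\delta=(n-1)/2$. Proposition~\ref{propcount} gives
\[
 \#V_n^{\sigma\Fr}=\nu q^{(n-1)/2}+O(Bq^{n/2-1})
\]
with $\nu\leq B$, and Proposition~\ref{propss} gives $\nu\geq1$. Since $\lfloor n/3\rfloor\leq n/2-1$ for $n\geq5$, the exceptional fixed points are again absorbed by the error term. The last assertion of the theorem is Lemma~\ref{lemgeneric}.
\end{proof}

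\begin{thebibliography}{EGA}
\bibitem[Br]{Br} M. L. Brown, \emph{Singular moduli and supersingular moduli of Drinfeld modules}, Invent. Math. \textbf{110} (1992), 419--439.
\bibitem[Ca]{Ca} A. Castillo, \emph{Distribution of the trace of Frobenius on average for rank 2 Drinfeld modules}, arXiv:1603.08227.
\bibitem[Ch]{Ch} C.-H. Chen, \emph{Frobenius traces for Drinfeld modules and a strong multiplicity one theorem in positive characteristic}, arXiv:2604.28015.
\bibitem[CD]{CD} A. C. Cojocaru and C. David, \emph{Frobenius fields for Drinfeld modules of rank 2}, Compos. Math. \textbf{144} (2008), 827--848.
\bibitem[Da1]{Da1} C. David, \emph{Average distribution of supersingular Drinfeld modules}, J. Number Theory \textbf{56} (1996), 366--380.
\bibitem[Da2]{Da2} C. David, \emph{Frobenius distributions of Drinfeld modules of any rank}, J. Number Theory \textbf{90} (2001), 329--340.
\bibitem[DL]{DL} P. Deligne and G. Lusztig, \emph{Representations of reductive groups over finite fields}, Ann. of Math. \textbf{103} (1976), 103--161.
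\bibitem[DF]{DF} L. Duan and J. Fang, \emph{Galois representation of the product of two Drinfeld modules of generic characteristic}, with an appendix by X. Li, arXiv:2603.27710.
\bibitem[EGA]{EGA} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie}, Publ. Math. IH\'ES \textbf{28} (1966).
\bibitem[Iw]{Iw} H. Iwaniec, \emph{On the problem of Jacobsthal}, Demonstratio Math. \textbf{11} (1978), 225--231.
\bibitem[Ka]{Ka} N. M. Katz, \emph{Sums of Betti numbers in arbitrary characteristic}, Finite Fields Appl. \textbf{7} (2001), 29--44.
\bibitem[LT]{LT} S. Lang and H. Trotter, \emph{Frobenius distributions in ${\rm GL}_2$-extensions}, Lecture Notes in Math. \textbf{504}, Springer, 1976.
\bibitem[LW]{LW} S. Lang and A. Weil, \emph{Number of points of varieties in finite fields}, Amer. J. Math. \textbf{76} (1954), 819--827.
\bibitem[Pa]{Pa} M. Papikian, \emph{Drinfeld modules}, Grad. Texts in Math. \textbf{296}, Springer, 2023.
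\bibitem[PR]{PR} R. Pink and E. R\"utsche, \emph{Adelic openness for Drinfeld modules in generic characteristic}, J. Number Theory \textbf{129} (2009), 882--907.
\bibitem[Po]{Po} B. Poonen, \emph{Drinfeld modules with no supersingular primes}, Int. Math. Res. Not. (1998), no.~3, 151--159.
\bibitem[Sa]{Sa} W. Sawin, \emph{Square-root cancellation for sums of factorization functions over short intervals in function fields}, Duke Math. J. \textbf{170} (2021), 997--1026.
\bibitem[Se]{Se} J.-P. Serre, \emph{Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques}, Invent. Math. \textbf{15} (1972), 259--331.
\bibitem[Zy]{Zy} D. Zywina, \emph{The Sato--Tate law for Drinfeld modules}, Trans. Amer. Math. Soc. \textbf{368} (2016), 2185--2222; arXiv:1110.4098.
\end{thebibliography}

\end{document}
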